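\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{slashed}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ds}{\slashed{\partial}}
\newcommand{\ii}{{\rm i}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}
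\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On traces and untwisting for real twisted spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the algebra of a finitely summable real twisted spectral triple with a non-zero one-form has a trace. Thus, in the presence of a real structure, twisting does not remove the obstruction it was introduced to remove. We also prove that every non-degenerate real twisted spectral triple, in particular every orientable one, is obtained from an ordinary real spectral triple by a twist by grading, a conformal rescaling and a restriction. Finally, we construct a minimal twist of the Standard Model that satisfies the twisted first-order condition and generates an extra scalar field, which answers a question of Filaci and Martinetti. For one generation of fermions we show that no such twist exists.
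\end{abstract}

\tableofcontents
\parskip=1ex

\section{Introduction}

We study which twists of a spectral triple are compatible with a real structure, and how their fluctuations act on the Majorana masses of the Standard Model. In a twisted spectral triple $(\A,\HH,D;\rho)$, as introduced by Connes and Moscovici \cite{CM}, the operators required to be bounded are
\begin{equation}
[D,a]_\rho:=Da-\rho(a)D, \qquad a\in\A,
\end{equation}
with $\rho$ an automorphism of $\A$. The purpose was to get around an obstruction found by Connes \cite{C89}: the algebra of a finitely summable spectral triple has a trace, and even a hypertrace. With a twist the trace is replaced by a twisted trace, and type III examples become available.

Landi and Martinetti \cite{LM} added a real structure to this setting, subject to a twisted first-order condition. There are two general constructions of such triples: the twist by grading of \cite{LM}, and the conformal rescaling of \cite{CM,BDS}. Neither leads to type III, and the unicity results of \cite{LM} concern only manifolds and almost commutative geometries. Two ways of undoing a twist are known. Goffeng, Mesland and Rennie \cite{GMR} untwist any Lipschitz regular triple by taking a logarithm of $D$. This does not preserve finite summability, so it says nothing about traces. Brzezi\'nski, D\k{a}browski and Sitarz \cite{BDS} assume that $\rho$ is implemented by the square of a bounded invertible operator suitably related to the real structure, and then move the twist into the reality condition.

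On the side of physics, the hope in \cite{DM,LM} was to obtain the scalar field $\sigma$ of \cite{CC} as a twisted fluctuation, without new fermions and without giving up the first-order condition as is done in \cite{CCS}. It was later found that the twist by grading does not generate $\sigma$, while the known twist that does generate it violates the twisted first-order condition \cite{FMP,FM}. The survey \cite{FM} suggests that the two requirements are mutually exclusive, and the question is stated as open in \cite[\S 2.3]{M26}.

Our starting point, recalled in Sect.~\ref{sec:real}, is that the one-forms of the opposite algebra intertwine $a$ and $\rho(a)$ exactly, while $D$ does so up to a bounded error. In Sect.~\ref{sec:traces} we compare these two intertwiners and show that Connes' obstruction holds in full for real twisted spectral triples, whatever the twist, as soon as there is a non-zero one-form (Theorem~\ref{thm:trace}). Requiring the order conditions only modulo compact operators does not restore type III geometry either (Proposition~\ref{prop:volume}). In Sect.~\ref{sec:structure} we drop summability and assume that the one-forms are non-degenerate, which follows from orientability. The twist is then an involution composed with a weakly inner automorphism (Proposition~\ref{prop:polar}), and the two constructions above account for all examples (Theorem~\ref{thm:structure}). Sect.~\ref{sec:SM} is devoted to the Standard Model. With at least two generations we construct a minimal twist that satisfies the twisted first-order condition and turns part of the Majorana matrix into a singlet scalar field (Theorem~\ref{thm:sigma}). For at most three generations and generic masses, no twist can do this for the whole matrix (Theorem~\ref{thm:nogo}).

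\section{Real structure and twisted one-forms}\label{sec:real}

We fix the notation and isolate the consequence of the first-order condition on which the paper rests.

Algebras are unital and involutive, and may be real or complex. They act faithfully and unitally on a complex Hilbert space $\HH$, and are identified with their image in $\cL(\HH)$. We write $A$ for the complex $C^*$-algebra generated by $\A$, and $A''$ for its weak closure. Inner products are linear in the second argument.

A twisted spectral triple $(\A,\HH,D;\rho)$ consists of such an algebra, a self-adjoint operator $D$ with compact resolvent, and an automorphism $\rho$ of $\A$ which is regular, that is
\begin{equation}\label{eq:regular}
\rho(a^*)=\rho^{-1}(a)^* .
\end{equation}
Each $a\in\A$ preserves $\Dom D$, and $da:=[D,a]_\rho$ extends to a bounded operator. By the Leibniz rule $d(ab)=(da)\,b+\rho(a)\,db$, the space $\Omega^1_D$ of one-forms $\sum_j a_j\,db_j$ is stable under left and right multiplication by $\A$. The triple is finitely summable if $(D+\ii)^{-1}$ lies in a Schatten ideal $\cL^p$ with $p<\infty$. A grading is a self-adjoint unitary $\Gamma$ that commutes with $\A$ and anticommutes with $D$.

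\begin{df}[{\cite[Def.~2.1]{LM}}]\label{def:real}
A twisted spectral triple is real if it comes with an antiunitary operator $J$ such that $J^2=\epsilon$, $JD=\epsilon'DJ$ and, in the graded case, $J\Gamma=\epsilon''\Gamma J$, for signs $\epsilon,\epsilon',\epsilon''$, and such that, writing $\wh T:=JTJ^{-1}$, one has for all $a,b\in\A$
\begin{align}
a\,\wh b&=\wh b\,a &&\text{(zero-order condition)},\label{eq:zero}\\
(da)\,\wh b&=\wh{\rho(b)}\,da &&\text{(twisted first-order condition)}.\label{eq:first}
\end{align}
A twisted fluctuation of $D$ is a self-adjoint operator $D+\omega+\epsilon'\wh\omega$ with $\omega\in\Omega^1_D$.
\end{df}

The space of bounded intertwiners of the twist is
\begin{equation}
\cN:=\{\nu\in\cL(\HH)\;:\;\nu a=\rho(a)\nu\quad\forall a\in\A\}.
\end{equation}

\begin{lemma}\label{lem:N}
The complex vector space $\cN$ is stable under taking adjoints. For a real twisted spectral triple it contains $\wh{da}$ for every $a\in\A$.
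\end{lemma}
\begin{proof}
By \eqref{eq:regular} one has $\rho(\rho(a)^*)=a^*$. So $\nu\rho(a)^*=a^*\nu$ for $\nu\in\cN$, and the adjoint relation is $\rho(a)\nu^*=\nu^*a$. The second claim, which is contained in \cite[Lemma~2.3]{LM}, is \eqref{eq:first} conjugated by $J$.
\end{proof}

\section{Traces for real twisted spectral triples}\label{sec:traces}

In this section we show that a single non-zero element of $\cN$ is enough to bring back the obstruction of \cite{C89}. This element need not be injective, nor preserve the domain of $D$. No continuity of $\rho$ and no Lipschitz regularity are assumed.

\subsection{Existence of a hypertrace}

A hypertrace for $\A$ is a state $\Phi$ of $\cL(\HH)$ such that $\Phi(aT)=\Phi(Ta)$ for all $a\in\A$ and $T\in\cL(\HH)$. Its restriction to $A$ is a tracial state. Constructing one from almost central spectral cut-offs is an idea of \cite{C89}; see also \cite{Vo}. The cut-offs of a twisted Dirac operator are not almost central in general, and we shall use those of another operator.

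\begin{lemma}\label{lem:folner}
Let $X\neq0$ belong to $\cL^p$, with $p<\infty$. Assume that for every $a\in\A$ there is a compact operator $c_a$ such that
\begin{equation}\label{eq:X}
Xa=(a+c_a)X.
\end{equation}
Then $\A$ has a hypertrace.
\end{lemma}
\begin{proof}
By \eqref{eq:X} the kernel of $X$ is invariant under $\A$. Since $\A$ is involutive, so is $\HH_0:=(\ker X)^\perp$. If $\HH_0$ is finite dimensional, the normalised trace of the compression to $\HH_0$ is a hypertrace. We therefore assume that $X$ has infinite rank, and write
\[
Xe_j=s_ju_j,\qquad s_1\geq s_2\geq\dots>0,
\]
where $(e_j)$ is an orthonormal basis of $\HH_0$ and $(u_j)$ is an orthonormal sequence.

Fix $a\in\A$ and put $a_{ij}:=\langle e_i,ae_j\rangle$. Take the matrix element of \eqref{eq:X} between $u_i$ and $e_j$. Do the same for $a^*$, with $i$ and $j$ exchanged, and take the complex conjugate. This gives
\[
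\frac{s_i}{s_j}\,a_{ij}=\langle u_i,(a+c_a)u_j\rangle,\qquad
\frac{s_j}{s_i}\,a_{ij}=\langle u_i,(a+(c_{a^*})^*)u_j\rangle .
\]
The operator $a$ drops out of the difference of the right-hand sides. With $t_j:=-\log s_j$ and the compact operator $C:=c_a-(c_{a^*})^*$, we obtain
\begin{equation}\label{eq:sinh}
|t_i-t_j|\,|a_{ij}|\leq 2\,|\sinh(t_i-t_j)|\,|a_{ij}|=|\langle u_i,Cu_j\rangle| .
\end{equation}

Let $n(t)$ be the number of indices $j$ with $t_j\leq t$. It tends to infinity with $t$, and $n(t)\leq e^{pt}\sum_j s_j^p$. Hence there are infinitely many positive integers $m$ with
\begin{equation}\label{eq:doubling}
0<n(m+1)\leq 2e^p\,n(m),
\end{equation}
for otherwise $n(m)$ would eventually exceed a positive multiple of $(2e^p)^m$. From now on $m$ runs through these integers. Let $f_m$ be the continuous function equal to $1$ on $(-\infty,m]$, equal to $0$ on $[m+1,\infty)$, and affine in between. Define a positive operator $R_m$ of finite rank by $R_me_j=f_m(t_j)e_j$ and $R_m=0$ on $\ker X$. Its Hilbert--Schmidt norm satisfies $\|R_m\|_2^2\geq n(m)$.

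The commutator $[R_m,a]$ is supported on $\HH_0$ and has entries $(f_m(t_i)-f_m(t_j))\,a_{ij}$. These vanish unless $i$ or $j$ is at most $n(m+1)$. Since $f_m$ is $1$-Lipschitz, \eqref{eq:sinh} yields
\[
\|[R_m,a]\|_2^2\leq\sum_{j\leq n(m+1)}\big(\|Cu_j\|^2+\|C^*u_j\|^2\big).
\]
The summand tends to zero as $j\to\infty$, because $C$ is compact and $(u_j)$ is orthonormal. So the sum is $o(n(m+1))$. By \eqref{eq:doubling}, the operators $r_m:=R_m/\|R_m\|_2$, which do not depend on $a$, satisfy $\|[r_m,a]\|_2\to0$.

The states $\Phi_m(T):=\Tr(r_m^2T)$ then obey
\[
|\Phi_m(aT)-\Phi_m(Ta)|=|\Tr([r_m^2,a]\,T)|\leq2\,\|T\|\,\|[r_m,a]\|_2\longrightarrow0 .
\]
Any weak-$*$ cluster point of $(\Phi_m)$ is a hypertrace.
\end{proof}

\begin{thm}\label{thm:trace}
Let $(\A,\HH,D;\rho)$ be a finitely summable real twisted spectral triple with $\Omega^1_D\neq0$. Then $\A$ has a hypertrace. In particular $A$ has a tracial state.

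More generally, this holds for any finitely summable twisted spectral triple with $\cN\neq0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:N} it is enough to prove the last statement. Let $\nu\neq0$ be in $\cN$, and set
\[
Q:=(D+\ii)^{-1},\qquad X:=Q\nu .
\]
Then $X\in\cL^p$, and $X\neq0$ since $Q$ is injective. For $a\in\A$ the operator
\[
b_a:=(D+\ii)a-\rho(a)(D+\ii)=da+\ii\,(a-\rho(a))
\]
is bounded, and $aQ-Q\rho(a)=Qb_aQ$. Therefore
\[
Xa=Q\rho(a)\nu=(a-Qb_a)X .
\]
As $Qb_a$ is compact, Lemma~\ref{lem:folner} applies.
\end{proof}

\begin{cor}
Let $\A$ be one of the following algebras:
\begin{enumerate}
\item the crossed product $C^\infty(S^1)\rtimes G$ of \cite{CM}, for a group $G$ of diffeomorphisms with no invariant probability measure;
\item an algebra such that $A$ is simple and purely infinite, for instance a Cuntz algebra;
\item an algebra such that $A$ is the reduced $C^*$-algebra of a non-amenable discrete group.
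\end{enumerate}
Then in any finitely summable real twisted spectral triple over $\A$, all twisted commutators vanish.
\end{cor}
\begin{proof}
In the first case a tracial state would restrict to an invariant probability measure on the circle. In the second there is no tracial state. In the third a hypertrace would restrict to an amenable trace of $A$, and such a trace exists only if the group is amenable \cite[\S\S 6.2--6.3]{BO}.
\end{proof}

\begin{rem}
The result does not depend on the precise form of Definition~\ref{def:real}. Let $b,b'$ be bounded operators commuting with $\A$, such that $b$ preserves $\Dom D$ and $\nu:=Db-b'D$ is bounded and non-zero. Then
\[
\nu a-\rho(a)\nu=(da)\,b-b'\,da ,
\]
so any first-order condition of the form $(da)\,b=b'\,da$ gives $\cN\neq0$. Thus the second algebra need not be the opposite of $\A$, and it may carry a different twist, or none.
\end{rem}

\begin{rem}\label{rem:fock}
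None of the hypotheses can be omitted. Let $F$ be the full Fock space over $\C^2$, with number operator $\mathsf N$ and creation operators $S_1,S_2$. These are isometries with orthogonal ranges, so the algebra $\A$ they generate has no tracial state. Let $\A$ act on the first factor of $F\otimes F$, and let $J$ be complex conjugation composed with the exchange of the factors.

For $D=2^{\mathsf N}\otimes2^{\mathsf N}$ and $\rho=\Ad 2^{\mathsf N}$ one gets a real twisted spectral triple that is $p$-summable for all $p>1$, but has $\Omega^1_D=0$. Replacing $D$ by $D+\I$ produces non-zero one-forms and keeps every axiom except \eqref{eq:first}. Finally, $D=\mathsf N\otimes\I+\I\otimes\mathsf N$ with $\rho=\id$ satisfies every hypothesis except finite summability.
\end{rem}

\subsection{The volume state}

In examples coming from quantum groups the order conditions often hold only modulo compact operators. We show that even this weaker form of reality is incompatible with type III, if the local Hochschild cocycle of \cite{CM} is to be non-zero.

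Assume that $D$ is invertible with $D^{-1}\in\cL^{n,\infty}$, for an integer $n\geq1$. For $n$ even we assume that the triple is graded. For $n$ odd we set $\Gamma=\I$ and assume Lipschitz regularity, that is, the boundedness of all $|D|a-\rho(a)|D|$. Fix a Dixmier trace $\Tr^+$. Then $\varphi(T):=\Tr^+(T|D|^{-n})$ is a positive functional on $\cL(\HH)$ that vanishes on compact operators. By \cite[Prop.~3.3]{CM},
\begin{equation}\label{eq:twtrace}
\varphi(aT)=\varphi(T\rho^{-n}(a))\qquad\forall a\in\A,\ T\in\cL(\HH).
\end{equation}
The local Hochschild cocycle of \cite{CM} is
\begin{equation}
\Psi(a_0,\dots,a_n)=\varphi\big(\Gamma\,a_0\;d(\rho^{-1}(a_1))\cdots d(\rho^{-n}(a_n))\big).
\end{equation}

\begin{prop}\label{prop:volume}
Assume that there is an operator $J$ as in Definition~\ref{def:real}, with \eqref{eq:zero} and \eqref{eq:first} required only modulo compact operators. If $\Psi\neq0$, then the von Neumann algebra generated by $A$ in the GNS representation of $\varphi|_A$ is not properly infinite. In particular it is not of type III.
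\end{prop}
\begin{proof}
Choose $W=\Gamma\,b_0\,db_1\cdots db_n$ with $\varphi(W)\neq0$. The order conditions, conjugated by $J$, give $\wh Wa=\rho^n(a)\wh W$ modulo compact operators. By \eqref{eq:twtrace}, the functional $\tau(a):=\varphi(a\wh W)$ on $A$ satisfies
\[
\tau(ab)=\varphi\big(b\,\wh W\rho^{-n}(a)\big)=\varphi(ba\wh W)=\tau(ba)\qquad\forall a,b\in\A .
\]
Since $J$ commutes with $|D|$, one has $\varphi(\wh T)=\varphi(T)$ for $T\geq0$, hence $\varphi(\wh T)=\overline{\varphi(T)}$ for all $T$. So $\tau(\I)\neq0$.

Let $\pi_\varphi$ be the GNS representation, with cyclic vector $\xi$. The Cauchy--Schwarz inequality gives $|\tau(a)|^2\leq\varphi(aa^*)\,\varphi(\wh W^*\wh W)$, so that $\tau(a)=\langle\xi,\pi_\varphi(a)\eta\rangle$ for some vector $\eta$. Thus $\tau$ extends to a normal tracial functional on $\pi_\varphi(A)''$. A properly infinite von Neumann algebra contains isometries with $v_1v_1^*+v_2v_2^*=\I$, and these would give $\tau(\I)=2\tau(\I)$.
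\end{proof}

\section{Structure of the twist}\label{sec:structure}

We now describe all real twisted spectral triples that have enough one-forms. Summability plays no role in this section.

\subsection{Polar decomposition}

\begin{df}\label{def:nondeg}
A twisted spectral triple is non-degenerate if there are $a_1,\dots,a_r\in\A$ such that $\sum_j(da_j)^*da_j$ is invertible.
\end{df}

This holds as soon as some invertible operator is a finite sum $\sum_jT_j\,da_j$ with $T_j$ bounded, for then $\|\xi\|\leq c\sum_j\|(da_j)\xi\|$ for all $\xi\in\HH$. It therefore follows from the orientability axiom in any positive dimension $n$, by which $\Gamma$ or $\I$ is a finite sum of terms $\wh b\,a_0\,da_1\cdots da_n$. It also holds for manifolds, almost commutative geometries and noncommutative tori.

\begin{prop}\label{prop:polar}
Let $(\A,\HH,D;\rho)$ be a non-degenerate real twisted spectral triple. Then $\rho$ extends to a bounded automorphism of $A''$ preserving $A$. There are a $*$-automorphism $\theta$ of $A''$, which preserves $A$ and commutes with $\rho$, and a positive invertible $h\in A''$, such that $\theta^2=\id$ and
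\begin{equation}\label{eq:polar}
\rho(T)=h\,\theta(T)\,h^{-1},\qquad\rho^{-1}(T)=h^{-1}\theta(T)\,h\qquad\forall T\in A''.
\end{equation}
\end{prop}
\begin{proof}
Let $\nu_1,\dots,\nu_{2r}$ be the real and imaginary parts of the operators $\mu_j:=\wh{da_j}$, with $a_j$ as in Definition~\ref{def:nondeg}. They belong to $\cN$ by Lemma~\ref{lem:N}, and
\[
k:=\sum\nolimits_l\nu_l^2=\tfrac12\sum\nolimits_j(\mu_j^*\mu_j+\mu_j\mu_j^*)
\]
is positive and invertible. For $a\in\A$ the definition of $\cN$ gives
\begin{equation}\label{eq:formula}
\rho(a)=\sum\nolimits_l\nu_l\,a\,\nu_l\,k^{-1},\qquad\rho^2(a)=k\,a\,k^{-1}.
\end{equation}
The first formula defines a complex linear map on $\cL(\HH)$ that is continuous for the norm and the ultraweak topologies. By density it restricts to automorphisms of $A$ and $A''$, with inverse $T\mapsto\rho(T^*)^*$. The relation $\rho^2=\Ad k$ persists on $A''$.

The remaining step is the polar decomposition of an automorphism, as in \cite{Ok}. Consider the derivation $\delta:=\frac12[\log k,\,\cdot\,]$ of $\cL(\HH)$. It is a difference of two commuting operators with real spectrum, so it has real spectrum. Hence $\Ad k=e^{2\delta}$ has spectrum in a compact subset of $(0,\infty)$, and $2\delta$ is its principal logarithm. By Runge's theorem $\delta$ is a norm limit of polynomials in $\Ad k$. It therefore preserves $A$ and $A''$, and commutes with $\rho$ on these algebras.

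Set $\theta:=\rho\circ e^{-\delta}$. Then $\theta^2=\rho^2e^{-2\delta}=\id$. Moreover $e^{-\delta}(T^*)=e^{\delta}(T)^*$, which together with \eqref{eq:regular} gives $\theta(T^*)=\theta^{-1}(T)^*=\theta(T)^*$.

By the Kadison--Sakai theorem every derivation of a von Neumann algebra is inner \cite[\S 4.1]{Sa}. So $\delta=[\ell,\,\cdot\,]$ on $A''$ for some $\ell\in A''$. Since $\delta(T^*)=-\delta(T)^*$, we may replace $\ell$ by its real part. Then $h:=e^\ell$ satisfies $e^\delta=\Ad h$ on $A''$, and \eqref{eq:polar} follows from $\rho^{\pm1}=e^{\pm\delta}\theta$.
\end{proof}

\begin{cor}\label{cor:eigen}
Let $(\A,\HH,D;\rho)$ be a non-degenerate real twisted spectral triple. If $\A$ is commutative, then $\rho^2=\id$. In general, if $\rho(a)=\lambda a$ and $a$ is not nilpotent, then $\lambda=\pm1$.
\end{cor}
\begin{proof}
The first claim is immediate from \eqref{eq:polar}. For the second, every positive power of $\lambda$ is an eigenvalue of $\rho$. As $\rho$ and $\rho^{-1}$ are bounded, $|\lambda|=1$. Moreover $\lambda^2>0$, since it is an eigenvalue of $\Ad k$.
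\end{proof}

For instance, the coordinate algebra of $SU_q(2)$, $0<q<1$, has no zero divisors, and the modular automorphism of its Haar state has the eigenvalue $q^2$. This automorphism is therefore never the twist of a non-degenerate real twisted spectral triple.

\subsection{Untwisting}

We use three operations. The first is the \emph{twist by grading} \cite[Props.~3.7 and 3.8]{LM}. It starts from an ordinary graded real spectral triple whose representations $\pi_\pm$ on the eigenspaces of the grading are faithful. It keeps $\HH$, $D$ and $J$, enlarges the algebra to $\pi_+(\A)\oplus\pi_-(\A)$, and takes as twist the flip
\[
\pi_+(a)\oplus\pi_-(b)\longmapsto\pi_+(b)\oplus\pi_-(a).
\]
The result is a real twisted spectral triple.

The second is the \emph{conformal rescaling} of \cite{CM,BDS}. We allow the conformal factor to lie in the weak closure of the algebra.

\begin{lemma}\label{lem:conformal}
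Let $(\B,\HH,D;\rho)$, $J$ be a real twisted spectral triple. Let $g\in\B''$ be positive and invertible, with $g^2\B g^{-2}=\B$, and put $G:=g\,\wh g$. Then
\[
\B_g:=g^{-1}\B g,\qquad D_g:=GDG,\qquad\rho_g(x):=g\,\rho(gxg^{-1})\,g^{-1}
\]
define a real twisted spectral triple with the same $J$. The eigenvalues of $|D_g|$ and $|D|$, listed increasingly with multiplicity, are comparable up to a constant factor.
\end{lemma}
\begin{proof}
The algebra $\B_g=g\B g^{-1}$ is involutive and $\rho_g$ is an automorphism of it. It is regular, since $\rho_g(x^*)=\big(g^{-1}\rho^{-1}(g^{-1}xg)\,g\big)^*=\rho_g^{-1}(x)^*$. The algebras $\B''$ and $J\B''J^{-1}$ commute. This gives the zero-order condition, and shows that $G$ is positive, invertible and commutes with $J$. So $D_g$ is self-adjoint on $G^{-1}\Dom D$, and $JD_g=\epsilon'D_gJ$. The min-max principle gives the comparison of eigenvalues and the compactness of the resolvent.

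For $x\in\B_g$ put $y:=gxg^{-1}\in\B$. Then $Gx=yG$ and $\rho_g(x)G=G\rho(y)$. Hence $x$ preserves $\Dom D_g$, and $[D_g,x]_{\rho_g}=G\,(dy)\,G$. The same two identities conjugated by $J$ reduce the twisted first-order condition for $D_g$ to the one for $D$.
\end{proof}

The third operation is a restriction. Call \emph{double} of a real twisted spectral triple $(\A,\HH,D;\rho)$ the algebra $\A\oplus\A$ acting on $\HH\oplus\HH$, together with
\begin{equation}\label{eq:double}
D'=\begin{pmatrix}0&D\\ D&0\end{pmatrix},\qquad\rho'(a\oplus b)=\rho(b)\oplus\rho(a),\qquad J'=J\oplus J .
\end{equation}
The initial triple is the restriction of its double to the diagonal subalgebra and the diagonal subspace.

\begin{thm}\label{thm:structure}
Let $(\A,\HH,D;\rho)$ be a non-degenerate real twisted spectral triple. Let $\theta$ and $h$ be as in Proposition~\ref{prop:polar}, and $K:=h\,\wh h$. On $\HH\oplus\HH$ set
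\begin{equation}\label{eq:untwisted}
\pi(a)=\begin{pmatrix}a&0\\0&\theta(a)\end{pmatrix},\qquad
D_0=\begin{pmatrix}0&DK^{-1}\\K^{-1}D&0\end{pmatrix}.
\end{equation}
\begin{enumerate}
\item With the representation $\pi$, the triple $(\A,\HH\oplus\HH,D_0)$ is an ordinary real spectral triple, with grading $\I\oplus(-\I)$ and real structure $J\oplus J$ of signs $(\epsilon,\epsilon',+1)$. It satisfies the ordinary first-order condition and has the same summability as $D$.
\item The conformal rescaling by $g=\I\oplus h$ of its twist by grading is the double of $(\A,\HH,D;\rho)$.
\end{enumerate}
Thus every non-degenerate real twisted spectral triple is a restriction of a conformal rescaling of the twist by grading of an ordinary real spectral triple.
\end{thm}
\begin{proof}
The operator $K$ is positive, invertible and commutes with $J$. With $G:=\I\oplus K$ one has $D_0=G^{-1}D'G^{-1}$ on $\Dom D\oplus K\Dom D$. As in Lemma~\ref{lem:conformal}, $D_0$ is self-adjoint with compact resolvent, has the same summability as $D$, and satisfies the stated rule of signs.

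Since $\wh h$ commutes with $A''$, equation \eqref{eq:polar} gives
\begin{equation}\label{eq:K}
K^{-1}\rho(a)=\theta(a)K^{-1},\qquad K^{-1}\theta(a)=\rho^{-1}(a)K^{-1}.
\end{equation}
The second relation shows that $\theta(a)$ preserves $K\Dom D$, although $\theta(a)$ need not belong to $\A$. Together they yield the bounded commutator
\[
[D_0,\pi(a)]=\begin{pmatrix}0&d(\rho^{-1}(a))\,K^{-1}\\K^{-1}\,da&0\end{pmatrix}.
\]
The zero-order condition holds because $\theta(\A)\subset A$. From \eqref{eq:first}, and from \eqref{eq:K} conjugated by $J$, one gets for all $a,b\in\A$
\begin{align*}
K^{-1}(da)\,\wh b&=K^{-1}\wh{\rho(b)}\,da=\wh{\theta(b)}\,K^{-1}da,\\
(da)\,K^{-1}\,\wh{\theta(b)}&=(da)\,\wh{\rho^{-1}(b)}\,K^{-1}=\wh b\,(da)\,K^{-1}.
\end{align*}
So $[D_0,\pi(a)]$ commutes with $\wh{\pi(b)}$. This proves the first statement.

The twist by grading has algebra $\B=\A\oplus\theta(\A)$, and $g\in\B''=A''\oplus A''$. On $A''$ the automorphism $\Ad h^2=\rho^2$ commutes with $\theta$, so $g^2\B g^{-2}=\B$ and Lemma~\ref{lem:conformal} applies. Since $g\,\wh g=G$, the rescaled operator is $D'$. By \eqref{eq:polar} the rescaled algebra is $\A\oplus\rho^{-1}(\A)=\A\oplus\A$. The rescaled twist is the composition of $\Ad g$, the flip, and $\Ad g$ again:
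\[
a\oplus b\;\longmapsto\;a\oplus\theta(\rho(b))\;\longmapsto\;\rho(b)\oplus\theta(a)\;\longmapsto\;\rho(b)\oplus\rho(a).
\]
This is \eqref{eq:double}.
\end{proof}

\begin{rem}
Rescaling only one chiral half, as in \eqref{eq:untwisted}, is familiar from the pseudo-inner twistings of \cite{PW}, and a doubling of the Hilbert space also appears in \cite{BDS}. In those works the operator implementing the twist is part of the data. Here $h$ and $\theta$ are produced by the axioms, and both the commutators and the reality condition end up untwisted. Some condition on the one-forms is necessary: the algebra of the first triple in Remark~\ref{rem:fock} has no finitely summable ordinary spectral triple at all.
\end{rem}

The usual construction of a Fredholm module from a twisted spectral triple requires Lipschitz regularity \cite{CM,GMR}, which already fails for the twist by grading of a manifold. For non-degenerate real triples this condition can be dispensed with.

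\begin{cor}
Let $(\A,\HH,D;\rho)$ be a graded non-degenerate real twisted spectral triple, with $\HH=\HH_+\oplus\HH_-$. There is an even Fredholm module over $A$ whose pairing with any idempotent $e\in\IM_q(\A)$ is the index of $\rho(e)De:e\HH_+^q\to\rho(e)\HH_-^q$. In particular this index depends only on the class of $e$ in $K_0(A)$.
\end{cor}
\begin{proof}
The grading $\Gamma$ commutes with $A''$ and with $K$. So the triple \eqref{eq:untwisted} restricts to an ordinary even spectral triple on the subspace $\HH_+\oplus\HH_-$ of $\HH\oplus\HH$. Its Fredholm module pairs with $e$ by the index of $\theta(e)K^{-1}De=K^{-1}\rho(e)De$. By \eqref{eq:K}, the operator $K^{-1}$ maps $\rho(e)\HH_-^q$ isomorphically onto $\theta(e)\HH_-^q$.
\end{proof}

\section{Applications to the Standard Model}\label{sec:SM}

After recalling the spectral Standard Model, we construct in Sect.~\ref{sec:sigma} a minimal twist that makes the Majorana masses fluctuate. In Sect.~\ref{sec:nogo} we prove a limitation that holds for every twist.

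\subsection{The Majorana form}

Let $\M$ be a closed Riemannian spin manifold of dimension four. The Standard Model with $N$ generations \cite{CCM} is the graded real spectral triple
\begin{equation}\label{eq:SM}
\A=C^\infty(\M,\A_F),\qquad\HH=L^2(\M,S)\otimes\HH_F,\qquad D=\ds\otimes\I+\gamma^5\otimes D_F,
\end{equation}
where $\A_F$ is the real algebra $\C\oplus\mathbb H\oplus\IM_3(\C)$ and $\HH_F=\C^{32N}$. The grading is $\Gamma=\gamma^5\otimes\Gamma_F$, and the real structure $J=\mathcal J\otimes J_F$ commutes with $D$. The charge conjugation $\mathcal J$ commutes with $p_\pm:=\frac12(\I\pm\gamma^5)$, and $J_F^2=\I$. On $\HH_F$ a hat denotes conjugation by $J_F$. Let $R\simeq\C^N$ be the subspace of right-handed neutrinos, and $\bar R:=J_FR$. The operator $\Gamma_F$ is scalar on $R$ and on $\bar R$, with opposite signs. We need two further properties of the model.
\begin{itemize}
\item[(a)] The complex span of $\A_F$ in $\cL(\HH_F)$ has four minimal central projections $e,e_1,e_2,e_3$. On their ranges $(\lambda,q,c)\in\A_F$ acts through $\lambda$, $\bar\lambda$, $q$ and $c$ respectively. The range of $e\,\wh e$ is $R\oplus\bar R$. For $l=1,2,3$ one has $e_l\,\wh{e_l}=0$, since the range of $e_l$ consists only of particles or only of antiparticles.
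\item[(b)] One has $D_F=D_Y+D_M$, both terms being self-adjoint and commuting with $J_F$. The Majorana part $D_M$ maps $R$ to $\bar R$ and $\bar R$ to $R$, and vanishes on the orthogonal complement. The Yukawa part $D_Y$ maps $R$ to the left-handed leptons, which lie in the range of $e_2\,\wh e$.
\end{itemize}
The Yukawa couplings are arbitrary. The \emph{Majorana form} is the symmetric bilinear form
\begin{equation}
m(v,w):=\langle J_Fv,D_Fw\rangle=\langle J_Fv,D_Mw\rangle,\qquad v,w\in R.
\end{equation}
The Majorana masses are the singular values of its matrix in any orthonormal basis. Since $D_M$ commutes with $\A_F$, ordinary fluctuations leave $m$ unchanged. In \cite{CC} it is replaced by $\sigma m$, with $\sigma$ a real scalar field.

\subsection{A minimal twist with an extra scalar field}\label{sec:sigma}

The question of \cite{FM,M26} concerns minimal twists by a twisting operator $T=\gamma^5\otimes T_F$, where $T_F$ is a self-adjoint unitary commuting with $\A_F$. The algebra and the twist are
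\begin{equation}\label{eq:AT}
\A_T:=\A+\A T\simeq\A\otimes\R^2,\qquad\rho(a+bT)=a-bT .
\end{equation}
The sum is direct, because $a+bT=p_+\otimes(a+bT_F)+p_-\otimes(a-bT_F)$. The twisting operators used in \cite{LM,FMP} act in the same way on all generations. We use instead the fact that a complex quadratic form in two or more variables has isotropic vectors.

Assume that $m$ has rank at least two. By the Takagi factorisation there are orthonormal $w_1,w_2\in R$ with $m(w_i,w_j)=m_i\delta_{ij}$ and $m_i>0$. The unit vector $v$ proportional to $\sqrt{m_2}\,w_1+\ii\sqrt{m_1}\,w_2$ satisfies $m(v,v)=0$ and $m(v,w_1)\neq0$. In an orthonormal basis of $R$ starting with $v$,
\begin{equation}\label{eq:m}
m=\begin{pmatrix}0&u^{\mathsf t}\\u&m'\end{pmatrix},\qquad 0\neq u\in\C^{N-1}.
\end{equation}
Let $P$ be the orthogonal projection of $\HH_F$ onto $\C v$. We also write $P$ for $\I\otimes P$.

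\begin{thm}\label{thm:sigma}
Assume that at least two Majorana masses are non-zero, and let
\[
T:=\Gamma\,(\I-2P).
\]
Then $(\A_T,\HH,D;\rho)$ is a graded real twisted spectral triple, with the grading and the real structure of the Standard Model. In particular it satisfies the twisted first-order condition. For every $\sigma\in C^\infty(\M,\R)$, the operator obtained from $D$ by replacing \eqref{eq:m} with
\begin{equation}\label{eq:msigma}
m_\sigma=\begin{pmatrix}0&\sigma\,u^{\mathsf t}\\\sigma\,u&m'\end{pmatrix}
\end{equation}
is a twisted fluctuation of $D$. The field $\sigma$ is a singlet of the gauge group of the Standard Model.
\end{thm}
\begin{proof}
Both $\A_F$ and $J_F\A_FJ_F^{-1}$ act by scalars on $R\oplus\bar R$. So $P$ and $\wh P$ commute with $a$ and $\wh a$ for all $a\in\A$. They also commute with $\Gamma$, and $P\wh P=0$. Since $\wh T=\pm\Gamma(\I-2\wh P)$, the zero-order condition for $\A_T$ follows. The flip $\rho$ is a $*$-automorphism of order two, hence regular. The operator $T$ preserves $\Dom D$, and
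\begin{equation}\label{eq:dT}
dT=DT+TD=2\,\Gamma\,[D,P],\qquad[D,P]=\gamma^5\otimes[D_F,P].
\end{equation}
This is bounded, so by the Leibniz rule all twisted commutators are bounded.

By the Leibniz rule and the zero-order condition, it is enough to check \eqref{eq:first} on the generating set $\A\cup\{T\}$. For $x$ in this set $dx$ anticommutes with $\Gamma$. It thus suffices to show that $dx$ commutes with $\wh b$, for $b\in\A$, and with $\wh P$. There are four cases.

First, $[[D,a],\wh b\,]=0$ is the first-order condition of the Standard Model. Second, by (a) and (b) both $v$ and $D_Fv$ lie in the range of $\wh e$, so that $[D_F,P]=\wh e\,[D_F,P]\,\wh e$. On this range $\wh b$ acts as a scalar function, whence $[[D,P],\wh b\,]=0$. Third, conjugating this relation by $J$ and using $[a,\wh P]=0$, we get
\[
[[D,a],\wh P]=[[D,\wh P],a]=0 .
\]
Finally,
\[
[[D_F,P],\wh P]=-PD_F\wh P-\wh PD_FP=0,
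\]
because $\langle J_Fv,D_Fv\rangle=m(v,v)=0$. This proves the twisted first-order condition.

Let $f:=(1,0,0)\in\A_F$. It is the identity on $R\oplus\bar R$ and vanishes on the left-handed leptons, so $f\,[D_F,P]\,f=[D_M,P]$. Using \eqref{eq:dT} and $PD_MP=0$ we obtain the self-adjoint one-form
\[
\omega:=\tfrac12(\sigma-1)\,Tf\,(dT)\,f=(\sigma-1)\,\gamma^5\otimes(\I-2P)[D_M,P]=(\sigma-1)\,\gamma^5\otimes\{D_M,P\}.
\]
The corresponding twisted fluctuation is
\[
D+\omega+\wh\omega=D+(\sigma-1)\,\gamma^5\otimes Z,\qquad Z:=\{D_M,P+\wh P\}.
\]
Like $D_M$, the operator $Z$ is self-adjoint, commutes with $J_F$, exchanges $R$ and $\bar R$, and vanishes on their orthogonal complement. For $w,w'\in R$,
\[
\langle J_Fw,Zw'\rangle=m(w,Pw')+m(Pw,w'),
\]
which gives \eqref{eq:msigma}. By (a), $Z$ commutes with $a$ and $\wh a$ for all $a\in\A$. Hence $\sigma$ is a singlet.
\end{proof}

So an extra scalar field and the twisted first-order condition are not mutually exclusive. The construction applies to three generations, with no new fermions and no relation among the masses or the mixing angles. The twist has other fluctuations besides \eqref{eq:msigma}. We have not computed its spectral action, and make no claim about the resulting Higgs mass.

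\subsection{Arbitrary twists of the Standard Model}\label{sec:nogo}

In \eqref{eq:msigma} the block $m'$ is not multiplied by $\sigma$. We show that for generic masses some part of $m$ must stay fixed, however the algebra is enlarged.

\begin{df}
A twist of the Standard Model is a graded real twisted spectral triple $(\widetilde\A,\HH,D;\rho)$ with $\widetilde\A\supset\A$, where $\A,\HH,D,\Gamma$ and $J$ are those of \eqref{eq:SM}.
\end{df}

Nothing else is assumed about $\widetilde\A$ or $\rho$. In particular the minimal twists and the generalised minimal twists of \cite{LM} are covered, whenever they are graded and real. The next lemma extends the argument of \cite[\S 4]{LM} to this setting.

\begin{lemma}\label{lem:local}
In a twist of the Standard Model, for every $a\in\widetilde\A$ there are Lipschitz functions $a_\pm:\M\to\cL(\HH_F)$ such that
\begin{equation}\label{eq:local}
a=p_+\otimes a_++p_-\otimes a_-,\qquad\rho(a)=p_+\otimes a_-+p_-\otimes a_+ .
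\end{equation}
\end{lemma}
\begin{proof}
Let $f\in C^\infty(\M,\R)$. Since $\wh f=f$, the zero-order condition says that $\widetilde\A$ commutes with all such $f$. So it consists of bounded measurable endomorphisms of the bundle $S\otimes\HH_F$. The operator $(\rho(f)-f)D=[D,f]-[D,f]_\rho$ is bounded, so $\rho(f)-f$ is compact. Being a bundle endomorphism, it vanishes.

By Lemma~\ref{lem:N}, the operator $[D,f]=-\ii\gamma^\mu\partial_\mu f$, which commutes with $J$, lies in $\cN$. Hence $\gamma^\mu a=\rho(a)\gamma^\mu$ almost everywhere, for the Dirac matrices of any local orthonormal frame. Thus $\gamma^\mu a\gamma^\mu=\rho(a)$ for each $\mu$, and $a$ commutes with all products $\gamma^\mu\gamma^\nu$. The commutant of these products in the spinor indices is spanned by $p_\pm$. This gives \eqref{eq:local} with $a_\pm$ bounded and measurable.

As $a$ preserves $\Dom D$, the functions $a_\pm$ belong to the first Sobolev space. On smooth sections,
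\begin{equation}\label{eq:da}
da=-\ii\sum\nolimits_\pm\gamma^\mu p_\pm\otimes\partial_\mu a_\pm+p_+\otimes(D_Fa_+-a_-D_F)-p_-\otimes(D_Fa_--a_+D_F).
\end{equation}
The matrices $\gamma^\mu p_\pm$ are linearly independent. The boundedness of $da$ therefore forces the derivatives $\partial_\mu a_\pm$ to be essentially bounded.
\end{proof}

Let $D+\omega+\wh\omega$ be a twisted fluctuation. By \eqref{eq:da}, the part of $\gamma^5\otimes D_F+\omega+\wh\omega$ that commutes with $\gamma^5$ has the form $p_+\otimes\Phi_+-p_-\otimes\Phi_-$, with $\Phi_\pm:\M\to\cL(\HH_F)$ continuous. The Majorana forms of the fluctuation at $x\in\M$, one for each chirality, are
\begin{equation}
m_\pm^x(v,w):=\langle J_Fv,\Phi_\pm(x)\,w\rangle,\qquad v,w\in R .
\end{equation}

\begin{thm}\label{thm:nogo}
Let $N\leq3$, and assume that the largest Majorana mass is not the sum of the other ones. Consider any twist of the Standard Model. For every $x\in\M$ and each sign there is a vector $v\in R$ such that, for all twisted fluctuations,
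\[
m^x_\pm(v,v)=m(v,v)\neq0 .
\]
In particular $m^x_\pm=\sigma(x)\,m$ is possible only with $\sigma(x)=1$. For one generation, a non-zero Majorana mass does not fluctuate at all.
\end{thm}
\begin{proof}
We treat the sign $+$, the other case being symmetric. Let $B\subset\cL(\HH_F)\oplus\cL(\HH_F)$ be the complex span of the pairs $(a_+(x),a_-(x))$ with $a\in\widetilde\A$. It is a finite dimensional $C^*$-algebra. By Lemma~\ref{lem:local} it is stable under the exchange $\theta$ of the two components. It contains $e,e_1,e_2,e_3$, embedded diagonally and so fixed by $\theta$. For $b\in B$ let $\pi(b)$ be the first component, and put
\[
\wh b:=J_F\pi(b)J_F^{-1},\qquad d_Fb:=D_F\pi(b)-\pi(\theta(b))D_F .
\]
The algebra $\pi(B)$ commutes with $\Gamma_F$. By \eqref{eq:da}, the order conditions give, for all $a,b\in B$,
\begin{equation}\label{eq:finite}
[\pi(a),\wh b\,]=0,\qquad(d_Fa)\,\wh b=\wh{\theta(b)}\,d_Fa .
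\end{equation}

\emph{Choice of $v$.} As $y,z$ run through the minimal central projections of $B$, the operators $E_{yz}:=\pi(y)\,\wh z$ are mutually orthogonal projections with sum $\I$. They commute with $e$, $\wh e$ and $\Gamma_F$, so they preserve $R$. Choose an orthonormal basis of $R$ each of whose vectors lies in the range of some $E_{yz}$.

Suppose that the matrix of $m$ in this basis has zero diagonal. Since $N\leq3$, its entries can be made real by multiplying the basis vectors by phases. The Majorana masses are then the absolute values of the eigenvalues of a traceless real symmetric matrix of size at most three. So the largest is the sum of the others, against the hypothesis. Hence there is a basis vector $v$, say in the range of $E_{yz}$, with $m(v,v)\neq0$. Note that $J_Fv$ lies in the range of $E_{zy}$.

\emph{The twist exchanges $y$ and $z$.} Suppose that $\theta(y)\neq z$, so that also $\theta(z)\neq y$. Then $\pi(\theta(y))$ and $\wh{\theta(z)}$ both annihilate $J_Fv$. Therefore
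\[
\langle J_Fv,(d_Fy)\,\wh z\,v\rangle=m(v,v),\qquad\langle J_Fv,\wh{\theta(z)}\,(d_Fy)\,v\rangle=0,
\]
which contradicts \eqref{eq:finite}. So $z=\theta(y)$, and $yB\simeq zB\simeq\IM_r(\C)$ for some $r$.

\emph{These blocks are one-dimensional.} The range of $E_{yz}$ carries commuting unital actions of $\pi(yB)$ and $J_F\pi(zB)J_F^{-1}$, hence an action of the simple algebra $\IM_r(\C)\otimes\IM_r(\C)$. So $\pi(a)\,\wh b\neq0$ whenever $a\in yB$ and $b\in zB$ are non-zero. If $e_ly\neq0$ for some $l\in\{1,2,3\}$, then $e_lz=\theta(e_ly)\neq0$ as well. This would give $e_l\,\wh{e_l}\neq0$, which is excluded by (a). Hence $y,z\leq e$, and the range of $E_{yz}$ lies in $R\oplus\bar R$. Since both actions commute with $\Gamma_F$, the non-zero space $E_{yz}R$ is a module over $\IM_r(\C)\otimes\IM_r(\C)$. Thus $r^2\leq N\leq3$, that is $r=1$.

\emph{Conclusion.} There is now a character $\chi$ of $B$ with $\pi(b)v=\chi(b)v$ and $\pi(b)J_Fv=\chi(\theta(b))J_Fv$ for all $b\in B$. For $a,b\in B$ one finds
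\begin{align*}
\langle J_Fv,\pi(a)(d_Fb)\,v\rangle&=\chi(\theta(a))\,\big(\chi(b)-\chi(\theta^2(b))\big)\,m(v,v)=0,\\
\langle v,\pi(a)(d_Fb)\,J_Fv\rangle&=\chi(a)\,\big(\chi(\theta(b))-\chi(\theta(b))\big)\,\overline{m(v,v)}=0 .
\end{align*}
For any twisted fluctuation, $\Phi_+(x)=D_F+Y+\wh Y$ with $Y$ a sum of terms $\pi(a)\,d_Fb$. Since $\langle J_Fv,\wh Yv\rangle$ is the complex conjugate of $\langle v,YJ_Fv\rangle$, the two identities give $m_+^x(v,v)=m(v,v)$.
\end{proof}

\begin{rem}
The condition on the masses cannot be omitted. If two Majorana masses are equal and non-zero, and any other one vanishes, then $m'=0$ in \eqref{eq:m}. In that case Theorem~\ref{thm:sigma} gives $m_\sigma=\sigma m$, which is exactly the substitution made in \cite{CC}.
\end{rem}

\end{document}
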